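\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\tth}{\tilde\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\bS}{\mathbf S}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}

\begin{document}
\title{The positive real condition for extended least squares:\\ necessity and a dimension-dependent threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the extended least squares (ELS) algorithm for the ARMAX system
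\[
y_{n+1}=\beta^\top x_n+C(z)w_{n+1}.
\]
Its convergence theory, which goes back to Ljung and Solo, assumes that
$\rho(C)=\min_{|z|=1}\Re\,1/C(z)$ exceeds $1/2$, whereas local stability needs only $\rho(C)>0$. We prove that ELS is strongly consistent for all persistently excited systems with noise polynomial $C$ if and only if $\rho(C)\ge 1/2$. For a model with $d$ parameters, the weaker condition $\rho(C)>\frac12-\frac1{2d}$ suffices. If $\rho(C)<\frac12-\frac1{2k}$ with $k\ge2$, there are $k$ bounded, deterministic, persistently exciting inputs for which ELS converges to the true parameter with probability zero. One input with $2k$ lags has the same effect. We also show that $\rho(C)>0$ does not imply global convergence for stationary data, because the associated differential equation can have an attracting torus.
\end{abstract}

\section{Introduction}

This paper determines the noise polynomials for which extended least squares is always consistent. Consider the system
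\begin{equation}\label{sys}
y_{n+1}=\beta^\top x_n+C(z)w_{n+1},\qquad C(z)=1+c_1z+\dots+c_qz^q,\qquad n\ge0 .
\end{equation}
Here $z$ is the backward shift, $C$ has no zeros in the closed unit disc, $w$ is an unobserved noise and $x_n\in\R^m$ is observed. In an ARMAX model, $x_n$ consists of past outputs and inputs. The unknown parameter is $\theta=(\beta,c_1,\dots,c_q)\in\R^d$, where $d=m+q$.

ELS is recursive least squares with the noise replaced by residuals. Starting from deterministic $\theta_0\in\R^d$ and $S_0>0$, it computes
\begin{equation}\label{els}
\begin{aligned}
\varphi_n&=(x_n,\hat w_n,\dots,\hat w_{n-q+1}), & S_{n+1}&=S_n+\varphi_n\varphi_n^\top,\\
\theta_{n+1}&=\theta_n+S_{n+1}^{-1}\varphi_n(y_{n+1}-\theta_n^\top\varphi_n),\quad & \hat w_{n+1}&=y_{n+1}-\theta_{n+1}^\top\varphi_n .
\end{aligned}
\end{equation}
The method is due to Panuska and Young. It is a basic tool of recursive identification and adaptive control; see \cite{LS,CGb,LLMK}. Its theory depends on the number
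\[
\rho(C)=\min_{|z|=1}\Re\frac1{C(z)} .
\]

Ljung \cite{L1} introduced the \emph{positive real condition} $\rho(C)>1/2$, and Solo \cite{So} proved convergence of \eqref{els} under it by a martingale argument. Lai and Wei \cite{LW} and Chen and Guo \cite{CG} extended the theory to general adapted inputs with very weak excitation. They kept the condition $\rho(C)>1/2$, as does the theory of ELS-based self-tuning regulators \cite{GC}. In the other direction, Ljung, S\"oderstr\"om and Gustavsson \cite{LSG} found systems for which the true parameter is linearly unstable. Such examples require $\rho(C)<0$. For stationary data, $\rho(C)>0$ already gives local stability, and it is also the condition for the version of the algorithm with a scalar gain \cite{L1,LS}. The positive real condition can be avoided by changing the algorithm, as in \cite{GH}. For ELS itself, to our knowledge, it has remained open whether the constant $1/2$ is needed or whether $\rho(C)>0$ is enough.

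We answer this question with three results.
\begin{itemize}
\item Under persistent excitation, ELS is strongly consistent if $\rho(C)>\frac12-\frac1{2d}$ (Theorem \ref{suff}).
\item For \emph{every} $C$ with $\rho(C)<1/2$, some persistently excited system makes ELS fail almost surely. The number of inputs used is optimal up to an additive term $q+1$ when $\rho(C)\geq0$ (Theorem \ref{nec} and Remark \ref{gap}).
\item For some $C$ with $\rho(C)>0$, ELS is not globally convergent even with a periodic input (Theorem \ref{stat}).
\end{itemize}

As in \cite{L1,So,LW}, we measure the error in the time-dependent norm defined by $S_n$. The constant $1/2$ is what cancels the growth of this norm. We instead absorb part of the growth in an integrating factor, a power of $\det S_n$. Such factors are a familiar device for evolution equations with time-dependent inner products; see for example \cite{PWZZ}. We then show that the resulting estimate is essentially attained. Our input enlarges $S_n$ in one direction at a time, and between two enlargements it moves the error into the next direction. The stationary example has a different mechanism, in which two oscillating error modes sustain each other through the estimate of $C$.

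Section 2 proves sufficiency, Section 3 proves necessity, and Section 4 treats periodic inputs. The appendix contains a law of large numbers used in Sections 3 and 4.

We use the following conventions.

(i) All signals vanish at negative times, and $w_0=\hat w_0=0$.

(ii) The constant $K$ may change between occurrences. In pathwise estimates, $K$ and the constants in $O(\cdot)$ may be random.

(iii) $O(n^{a+})$ means $O(n^{a+\epsilon})$ for every $\epsilon>0$.

\section{Consistency below the constant $1/2$}

\subsection{A formal computation}
The computation in this subsection only explains the threshold. Suppose the error $b\in\R^d$ obeys $S\dot b=-h\dot Sb$, where $S(t)$ is increasing and the real number $h<1/2$ stands for $1/C$. Then $V=b^\top Sb$ satisfies
\[
\dot V=(1-2h)\,b^\top\dot Sb\le(1-2h)\,V\,\frac{d}{dt}\log\det S .
\]
If $S(t)$ is comparable to $tI$, this gives $|b(t)|^2=O(t^{(1-2h)d-1})$. The exponent is negative exactly when $h>\frac12-\frac1{2d}$.

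\subsection{Assumptions and the energy inequality}
Let $x_n$ and $w_n$ be adapted to a filtration $(\F_n)$. Put
\[
\varphi_n^0=(x_n,w_n,\dots,w_{n-q+1}),\qquad r_n=1+\sum_{k<n}|\varphi^0_k|^2,\qquad
\lambda_n=\lambda_{\min}\Big(\sum_{k<n}\varphi_k^0\varphi_k^{0\top}\Big).
\]
We refer to the following conditions.
\begin{itemize}
\item[\bf(N1)] $\E[w_{n+1}\mid\F_n]=0$ and $\sup_n\E[w_{n+1}^2\mid\F_n]<\infty$ a.s.
\item[\bf(N2)] $(w_n)_{n\ge1}$ is i.i.d.\ with mean $0$, variance $1$ and finite moments of all orders, and it generates $(\F_n)$.
\item[\bf(PE)] $r_n=O(n)$ and $\liminf\lambda_n/n>0$ a.s.
\end{itemize}
Under (N1), the local martingale convergence theorem and Kronecker's lemma give, for every adapted sequence $(f_k)$,
\begin{equation}\label{mlln}
\sum_{k<n}f_kw_{k+1}=O\Big(\big(1+\textstyle\sum_{k<n}|f_k|^2\big)^{1/2+}\Big)\quad\text{a.s.}
\end{equation}

Write
\[
\tth_n=\theta-\theta_n,\quad \xi_n=\hat w_n-w_n,\quad \eta_{n+1}=\tth_{n+1}^\top\varphi_n,\quad V_n=\tth_n^\top S_n\tth_n,
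\]
\[
\delta_n=\varphi_n^\top S_{n+1}^{-1}\varphi_n=1-\frac{\det S_n}{\det S_{n+1}} .
\]
The next lemma is classical \cite{So,LW,CGb}.

\begin{lemma}\label{energy}
We have
\begin{equation}\label{err}
\tth_{n+1}=\tth_n-S_n^{-1}\varphi_n\hat w_{n+1},\qquad C(z)\xi_{n+1}=\eta_{n+1},
\end{equation}
\begin{equation}\label{V}
V_{n+1}\le V_n+\eta_{n+1}^2-2\eta_{n+1}\xi_{n+1}-2\eta_{n+1}w_{n+1},
\end{equation}
\begin{equation}\label{pass}
\sum_{k=1}^n\eta_k\xi_k\ge\rho(C)\sum_{k=1}^n\eta_k^2,\qquad \sum_{k=1}^n\xi_k^2\le K\sum_{k=1}^n\eta_k^2 .
\end{equation}
Moreover, $\eta_{n+1}+\delta_nw_{n+1}$ is $\F_n$-measurable.
\end{lemma}

\begin{proof}
By \eqref{els}, $S_n(\theta_{n+1}-\theta_n)=\varphi_n\hat w_{n+1}$. By \eqref{sys},
$y_{n+1}=\theta^\top\varphi_n+w_{n+1}-(C(z)-1)\xi_{n+1}$. These two identities give \eqref{err}. Expanding $V_n$ with \eqref{err} gives
\[
V_n=V_{n+1}-\eta_{n+1}^2+2\eta_{n+1}\hat w_{n+1}+\hat w_{n+1}^2\varphi_n^\top S_n^{-1}\varphi_n,
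\]
which implies \eqref{V}. For \eqref{pass}, apply Parseval's identity to the sequence $\eta$ truncated at time $n$. The last assertion follows from \eqref{err} and
$\hat w_{n+1}=(1-\delta_n)(y_{n+1}-\theta_n^\top\varphi_n)$.
\end{proof}

\subsection{Main result of Section 2}

\begin{theorem}\label{suff}
Assume {\rm(N1)}. Let $0<\kappa<1/d$ and $\rho(C)>(1-\kappa)/2$. Then almost surely
\begin{equation}\label{Vbound}
V_n+\sum_{k=1}^n\xi_k^2=O(r_n^{\kappa d}).
\end{equation}
On the event $\{r_n^{\kappa d}=o(\lambda_n)\}$ we have $|\theta_n-\theta|^2=O(r_n^{\kappa d}/\lambda_n)$ a.s. In particular, {\rm(N1)}, {\rm(PE)} and
\[
\rho(C)>\frac12-\frac1{2d}
\]
imply $\theta_n\to\theta$ a.s., for every initialization.
\end{theorem}

\begin{proof}
Choose $\eps\in(0,1]$ with $2\rho(C)\ge1-\kappa+2\eps$. Put $f_k=\eta_{k+1}+\delta_kw_{k+1}$, so that $f_k^2\le2\eta_{k+1}^2+2\delta_kw_{k+1}^2$. By \eqref{mlln}, with all sums taken over $0\le k<n$,
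\begin{align*}
-2\sum\eta_{k+1}w_{k+1}&\le K+\frac\eps2\sum f_k^2+2\sum\delta_kw_{k+1}^2\\
&\le K+\eps\sum\eta_{k+1}^2+3\sum\delta_kw_{k+1}^2 .
\end{align*}
Sum \eqref{V} and use \eqref{pass}. For some finite random $U_0$ we obtain
\begin{equation}\label{U}
V_n+\eps\sum\eta_{k+1}^2\le U_n:=U_0+\kappa\sum\eta_{k+1}^2+3\sum\delta_kw_{k+1}^2 .
\end{equation}
The Cauchy--Schwarz inequality for the inner product $S_{n+1}$ gives $\eta_{n+1}^2\le\delta_nV_{n+1}\le\delta_nU_{n+1}$. Therefore
\[
(1-\kappa\delta_n)U_{n+1}\le U_n+3\delta_nw_{n+1}^2 .
\]
Since $1-\kappa\delta_n\ge(1-\delta_n)^\kappa=(\det S_n/\det S_{n+1})^\kappa$, it follows that
\[
\frac{U_{n+1}}{(\det S_{n+1})^\kappa}\le\frac{U_n}{(\det S_n)^\kappa}+\frac3{1-\kappa}\,\frac{\delta_nw_{n+1}^2}{(\det S_{n+1})^\kappa}.
\]
The weights $\delta_n(\det S_{n+1})^{-\kappa}$ are $\F_n$-measurable, and their sum is at most $\int_{\det S_0}^\infty s^{-1-\kappa}ds$. By (N1) and the conditional Borel--Cantelli lemma, the last term is a.s.\ summable. Hence $U_n=O((\det S_n)^\kappa)$.

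By \eqref{pass} and \eqref{U}, $\sum_{k\le n}\xi_k^2=O(U_n)$, so $\operatorname{tr}S_n=O(r_n+U_n)$. Thus $U_n=O((r_n+U_n)^{\kappa d})$. As $\kappa d<1$, this gives $U_n=O(r_n^{\kappa d})$, which proves \eqref{Vbound}. The bound on $\theta_n-\theta$ follows from
\[
\lambda_{\min}(S_n)\ge\tfrac12\lambda_n-q\sum_{k\le n}\xi_k^2 .
\]
For the last assertion, take $\max\{0,1-2\rho(C)\}<\kappa<1/d$.
\end{proof}

\section{Necessity of the constant $1/2$}

\subsection{Preliminaries on cyclic inputs}
We consider two model structures. In each, a sinusoid of frequency $\omega\in(0,\pi)$ determines a \emph{probe} $(F,h)$, consisting of a real-linear map $F:\R^m\to\K$ and a number $h\in\K$.
\begin{itemize}
\item[(a)] \emph{$m$ inputs.} For $x_n=\sqrt2\,v\cos\omega n$ with $v\in\R^m$, let $\K=\R$, $Fb=v^\top b$ and $h=\Re\,1/C(e^{i\omega})$.
\item[(b)] \emph{One input with $m$ lags}, $x_n=(u_n,\dots,u_{n-m+1})$. For $u_n=\sqrt2\cos\omega n$, let $\K=\mathbb C$, $Fb=\sum_jb_je^{i(j-1)\omega}$ and $h=1/C(e^{i\omega})$.
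\end{itemize}
Adjoints are taken with respect to the real inner product $\Re(\bar ab)$ on $\K$. In both cases the time averages of $x_nx_n^\top$ and $x_n(C^{-1}x)_n^\top$ are $F^*F$ and $F^*hF$.

Take an integer $\Lambda\ge2$ and a finite list of probes $(F_i,h_i)$ with \emph{masses} $a_i>0$. Divide $[1,\Lambda)$ into consecutive intervals $I_i$ of equal length $\ell$. The corresponding \emph{cyclic input} equals $(a_i/\ell)^{1/2}$ times the $i$th sinusoid whenever $n\in\Lambda^lI_i$ for some $l\ge0$. It is bounded and deterministic. For $t\in\Lambda^lI_i$ with $l\in\mathbb Z$, put
\[
G(t)=\frac{a_i}\ell F_i^*F_i,\qquad H(t)=\frac{a_i}\ell F_i^*h_iF_i,\qquad \Sigma(t)=\int_0^tG(s)\,ds .
\]
Then $\Sigma(\Lambda t)=\Lambda\Sigma(t)$ and $\Sigma(1)=(\Lambda-1)^{-1}\sum_ia_iF_i^*F_i$. If $\Sigma(1)>0$, we consider the \emph{averaged equation}
\begin{equation}\label{avg}
\Sigma(t)\dot b=-H(t)b .
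\end{equation}
It is invariant under $t\mapsto\Lambda t$. Let $M:b(1)\mapsto b(\Lambda)$ be its monodromy. The spectrum of $M$ does not depend on the choice of linear coordinates on $\R^m$.

\subsection{Main results of Section 3}

\begin{theorem}\label{nec}
Assume {\rm(N2)}. Let $k\ge2$ be an integer with $\rho(C)<\frac12-\frac1{2k}$. In structure {\rm(a)} with $m=k$, and in structure {\rm(b)} with $m=2k$, there is a bounded deterministic input such that {\rm(PE)} holds and
\[
\mathbb P(\theta_n\to\theta)=0
\]
for every $\beta$ and every initialization.
\end{theorem}

Together with Theorem \ref{suff}, this gives the following characterization.

\begin{corollary}
The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\rho(C)\ge1/2$.
\item[\rm(ii)] ELS is strongly consistent for every system \eqref{sys} with noise polynomial $C$ that satisfies {\rm(N1)} and {\rm(PE)}.
\item[\rm(iii)] ELS is strongly consistent for every such system of structure {\rm(b)} with Gaussian white noise and a bounded deterministic input.
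\end{itemize}
\end{corollary}

\begin{remark}\label{gap}
Let $0\le\rho(C)<1/2$, and let $m_*$ be the least dimension of $x_n$ for which ELS can fail under (N1) and (PE). The two theorems give
\[
\frac1{1-2\rho(C)}-q\le m_*\le\frac1{1-2\rho(C)}+1 .
\]
We do not determine $m_*$ within this window. For example, $C=1+z+z^2/2$ has $\rho(C)=(3-\sqrt5)/2\approx0.382$. For this polynomial ELS is consistent whenever $d\le4$, and it can fail with five inputs.
\end{remark}

Theorem \ref{nec} follows from the next two propositions, which are proved in Subsections 3.3 and 3.4.

\begin{proposition}\label{spec}
In both cases of Theorem \ref{nec}, there is a cyclic input with $\Sigma(1)>0$ such that
\begin{equation}\label{hyp}
M\text{ has an eigenvalue of modulus }>1\text{ and none of modulus in }[\Lambda^{-2/5},1].
\end{equation}
\end{proposition}

\begin{proposition}\label{trap}
Assume {\rm(N2)}. If a cyclic input satisfies $\Sigma(1)>0$ and \eqref{hyp}, then {\rm(PE)} holds and $\mathbb P(\theta_n\to\theta)=0$.
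\end{proposition}

\subsection{Proof of Proposition \ref{spec}}

\emph{Step 1: the probes.}
The function $\Re\,1/C(e^{i\omega})$ is analytic and has mean $1$. Hence it is nonzero and less than $\frac12-\frac1{2k}$ on some open subinterval of $(0,\pi)$. All frequencies are taken from this interval.

We identify $\R^m$ with $\K^k$ in such a way that the coordinate maps $\pi_1,\dots,\pi_k$ are probes. We also choose \emph{linking} probes $E_1,\dots,E_k$, with $E_k$ independent of $\Lambda$, such that as $\Lambda\to\infty$
\begin{equation}\label{link}
\begin{gathered}
E_j=\pi_j+\Lambda^{-1/2}(L_j+o(1))\quad(j<k),\\
L_j\pi_{j+1}^*\ (j<k),\quad E_k\pi_k^*\quad\text{and}\quad E_k\pi_1^*\quad\text{are invertible.}
\end{gathered}
\end{equation}
In case (a), use one frequency and take $E_j=\pi_j+\Lambda^{-1/2}\pi_{j+1}$ and $E_k=\pi_k+\pi_1$.

In case (b), view $b$ as a real polynomial of degree less than $2k$. Fix distinct frequencies $\omega_0,\dots,\omega_k$ and put $\zeta_j=e^{i\omega_j}$. For $1\le j\le k$ let $\pi_j$ be evaluation at $\zeta_j$. Let $E_j$ have frequency $\omega_j+\Lambda^{-1/2}$ for $j<k$, and let $E_k$ have frequency $\omega_0$. With $Q(z)=\prod_{j=1}^k(z-\zeta_j)(z-\bar\zeta_j)$, Lagrange interpolation gives
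\[
(\pi_j^*a)(z)=\frac{a\,Q(z)}{Q'(\zeta_j)(z-\zeta_j)}+\frac{\bar a\,Q(z)}{Q'(\bar\zeta_j)(z-\bar\zeta_j)} .
\]
Evaluate this at $\zeta_0$, or differentiate it at a node $\zeta_{j'}$ with $1\le j'\ne j$. The coefficients of $a$ and $\bar a$ then have different moduli, because $|z-\zeta_j|<|z-\bar\zeta_j|$ on the open upper half circle. The resulting real-linear maps of $a$ are therefore invertible, which proves \eqref{link}.

Apply the probes in the order $\pi_1,E_1,\dots,\pi_k,E_k$. Give mass $\Lambda$ to each $\pi_j$ and mass $\eps\Lambda$ to each $E_j$. We first fix $\eps$ small and then let $\Lambda\to\infty$. The terms $O(\eps)$ and $O(\eps^2)$ below are uniform in $\Lambda\ge1/\eps$. Let $h_j$ be the number attached to $\pi_j$, and put
\[
\kappa_j=1-2\Re h_j>\frac1k,\qquad \varkappa=\sum_j\kappa_j>1,\qquad \nu=\dim_\R\K .
\]

Let $D_j$ multiply the first $j$ coordinates by $\Lambda^{1/2}$. In \emph{frame $j$} we represent $b$ by $D_jb$ and $\Sigma$ by $D_j^{-1}\Sigma D_j^{-1}$. We have $\Sigma(1)=I+O(\eps)$, and $\Lambda^{1/2}E_iD_j^{-1}$ is bounded for $i\le j$. Consequently $\Sigma=I+O(\eps)$ in frame $j$ throughout the probe $E_j$, including its endpoints.

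\emph{Step 2: the effect of $\pi_j$.}
Work in frame $j-1$, and use the accumulated mass $s\in[0,\Lambda]$ as time. Then $\Sigma=\Sigma_0+s\pi_j^*\pi_j$ with $\Sigma_0=I+O(\eps)$. Put $P=(\pi_j\Sigma_0^{-1}\pi_j^*)^{-1}=I+O(\eps)$. Since $\Sigma^{-1}\pi_j^*=\Sigma_0^{-1}\pi_j^*P(P+s)^{-1}$, the coordinate $a=\pi_jb$ satisfies
\[
a'=-(P+s)^{-1}h_ja,\qquad b(s)=b(0)+\Sigma_0^{-1}\pi_j^*P\,\big(a(s)-a(0)\big).
\]
Now $(P+s)^{-1}=(1+s)^{-1}+O((1+s)^{-2})$, so $|a(\Lambda)|\asymp\Lambda^{-\Re h_j}|a(0)|$. The other coordinates of $b(\Lambda)$ are $O(1+\Lambda^{-\Re h_j})|b(0)|$. Also, the maps $b(0)\mapsto b(\Lambda)$ and $a(0)\mapsto a(\Lambda)$ have the same determinant. Hence the propagator $A_j$ of this probe, from frame $j-1$ to frame $j$, satisfies
\begin{equation}\label{A}
A_j=\Lambda^{\kappa_j/2}\big(\pi_j^*U_j\pi_j+o(1)\big),\qquad \det A_j\asymp\Lambda^{\nu\kappa_j/2},
\end{equation}
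where $U_j$ and $U_j^{-1}$ are bounded real-linear maps of $\K$.

\emph{Step 3: the effect of $E_j$.}
In frame $j$ this is the bounded probe $\hat E_j=\Lambda^{1/2}E_jD_j^{-1}$ with mass $\eps$. Its number $h_j'$ stays away from $0$. Its propagator is $B_j=I-\eps\hat E_j^*h_j'\hat E_j+O(\eps^2)$. With $\pi_{k+1}=\pi_1$,
\[
\pi_{j+1}B_j\pi_j^*=-\eps\,(\hat E_j\pi_{j+1}^*)^*\,h_j'\,(\hat E_j\pi_j^*)+O(\eps^2).
\]
For $j<k$ we have $\hat E_j\pi_j^*\to I$ and $\hat E_j\pi_{j+1}^*\to L_j\pi_{j+1}^*$, while $\hat E_k=E_k$. By \eqref{link}, we can fix $\eps$ so that all the maps $\pi_{j+1}B_j\pi_j^*$ have bounded inverses as $\Lambda\to\infty$.

\emph{Step 4: the spectrum.}
Since $D_k=\Lambda^{1/2}I$, Steps 2 and 3 give
\[
\Lambda^{1/2}M=B_kA_k\cdots B_1A_1=\Lambda^{\varkappa/2}\big(B_k\pi_k^*U\pi_1+o(1)\big),
\]
with $U$ and $U^{-1}$ bounded. The nonzero eigenvalues of $B_k\pi_k^*U\pi_1$ are those of $\pi_1B_k\pi_k^*U$, which has a bounded inverse. Thus $\nu$ eigenvalues of $\Lambda^{1/2}M$ have modulus $\asymp\Lambda^{\varkappa/2}$. By the determinant estimate in \eqref{A}, the product of the remaining eigenvalues is $O(1)$.

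Every probe has $\Re h<1/2$, so $\frac d{dt}b^\top\Sigma b=b^\top(G-2H)b\ge0$ along \eqref{avg}. As $\Sigma(\Lambda)=\Lambda\Sigma(1)$, every eigenvalue of $\Lambda^{1/2}M$ has modulus at least $1$. Each of the remaining eigenvalues is therefore $O(1)$. So $M$ has $\nu$ eigenvalues of modulus $\asymp\Lambda^{(\varkappa-1)/2}$, and the others are $O(\Lambda^{-1/2})$. This gives \eqref{hyp} for large $\Lambda$. \qed

\subsection{Proof of Proposition \ref{trap}}

We show that convergence would be fast enough to justify linearization, and that the linearized recursion cannot cancel its noise. The second part follows the usual approach to nonconvergence at unstable points \cite{Pe,BD}.

Write $1/C=\sum_{j\geq0}g_jz^j$ and $\psi=C^{-1}\varphi^0$. Let $T=(g_{i-j})_{i,j\le q}$, a triangular matrix with unit diagonal, and put
\[
\bS(t)=\operatorname{diag}(\Sigma(t),tI_q),\qquad \bH(t)=\operatorname{diag}(H(t),T).
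\]
The input switches $O(\log n')$ times before time $n'$. Lemma \ref{lln} therefore gives, a.s.\ and uniformly in $n<n'$,
\begin{equation}\label{win}
\Big|\sum_{k=n}^{n'-1}\varphi_k^0\varphi_k^{0\top}-\bS(n')+\bS(n)\Big|
+\Big|\sum_{k=n}^{n'-1}\varphi_k^0\psi_k^\top-\int_n^{n'}\bH\Big|
=O\big((n')^{0+}(n'-n)^{1/2}\big).
\end{equation}
In particular (PE) holds. Let $\Phi(t,s)$ be the propagator of $\bS\dot v=-\bH v$. Its monodromy $\bM=\operatorname{diag}(M,\Lambda^{-T})$ also satisfies \eqref{hyp}. In Steps 1--3 we work on the event $\mathcal E=\{\theta_n\to\theta\}$.

\emph{Step 1: the residuals.}
Fix $\varrho<1$ with $\sum_j(j+1)|g_j|\varrho^{-j}<\infty$, and let $W_n=\sum_{j\ge0}\varrho^j(1+|w_{n-j}|)$. Then $W_{n-j}\le\varrho^{-j}W_n$, $W_n=O(n^{0+})$ and $\sum_{k\le n}W_k^2=O(n)$. By \eqref{err},
\begin{equation}\label{conv}
\xi_{n+1}=\sum_{j=0}^ng_j\,\tth_{n+1-j}^\top\varphi_{n-j}.
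\end{equation}
Since $\tth_n\to0$, this gives $|\xi_{n+1}|\le o(1)W_n\max_{k\le n}|\varphi_k|/W_k$. Hence
\[
|\varphi_{n+1}|/W_{n+1}\le K+o(1)\max_{k\le n}|\varphi_k|/W_k .
\]
It follows that $\varphi_n=O(W_n)$ and $\varphi_n-\varphi_n^0=o(W_n)$. By \eqref{win}, $S_n=\bS(n)+o(n)$. Then $\theta_{n+1}-\theta_n=O(n^{-1+})$, and so $\tth_{n+1-j}-\tth_n=(j+1)O(n^{-1+})$ uniformly in $0\le j\le n$. Inserting this into \eqref{conv} gives, in turn,
\begin{equation}\label{lin}
|\varphi_n-\varphi_n^0|\le KW_n|\tth_n|+O(n^{-1+}),\qquad
|\xi_{n+1}-\psi_n^\top\tth_n|\le KW_n|\tth_n|^2+O(n^{-1+}).
\end{equation}

\emph{Step 2: one cycle.}
Put
\[
\sigma_n=|\tth_n|+\frac{|S_n-\bS(n)|}n+n^{-1/2},\qquad f_n=n\big(S_n^{-1}\varphi_n-\bS(n)^{-1}\varphi_n^0\big).
\]
Then $\sigma_n\to0$, the sequence $f_n$ is adapted, and $|f_n|\le KW_n\sigma_n$. By \eqref{err} and \eqref{lin},
\begin{equation}\label{rec}
\tth_{n+1}-\tth_n=-\bS(n)^{-1}\varphi_n^0\big(\psi_n^\top\tth_n+w_{n+1}\big)-\frac{f_nw_{n+1}}n
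+O\Big(\frac{W_n^2\sigma_n|\tth_n|}n\Big)+O(n^{-2+}).
\end{equation}
Let $N=\Lambda^l$. Denote by $a$ and $\sigma$ the maxima of $|\tth_n|$ and $\sigma_n$ over $[N,\Lambda N]$. Cut this interval into windows of length $\lfloor N^{1/3}\rfloor$, the last possibly shorter. In the drift term of \eqref{rec}, freezing $\bS^{-1}$ and $\tth$ on each window produces a total error $O(N^{-2/3+})$. Applying \eqref{win} on each window produces a total error $aO(N^{-1/6+})$. So, for $N\le n\le\Lambda N$,
\[
\sum_{k=N}^{n-1}\bS(k)^{-1}\varphi_k^0\psi_k^\top\tth_k
=\int_N^n\bS(t)^{-1}\bH(t)\,\tth_{\lfloor t\rfloor}\,dt+O(aN^{-1/7}+N^{-3/5}).
\]
Sum \eqref{rec} and solve the resulting linear integral equation. Since $\int_N^{\Lambda N}|\bS^{-1}\bH|$ does not depend on $l$, we obtain
\begin{equation}\label{cyc}
\begin{split}
\tth_n={}&\Phi(n,N)\tth_N-\sum_{k=N}^{n-1}\Phi(n,k+1)\bS(k)^{-1}\varphi_k^0w_{k+1}\\
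&+O\big(a\sigma+aN^{-1/7}+N^{-3/5}+\beta_N\big),
\end{split}
\end{equation}
where $\beta_N=\max_{N\le n\le\Lambda N}|\sum_{k=N}^{n-1}f_kw_{k+1}/k|$. By \eqref{mlln} and summation by parts, the sum in \eqref{cyc} is $O(N^{-1/2+})$, and
\begin{equation}\label{beta}
\beta_N=N^{-1}O\Big(\big(1+\textstyle\sum_{k\le\Lambda N}W_k^2\sigma_k^2\big)^{1/2+}\Big).
\end{equation}

\emph{Step 3: a rate of convergence.}
Put $v_l=\tth_{\Lambda^l}$. By \eqref{cyc} and \eqref{beta}, $a\le K|v_l|+O(N^{-1/2+})$ and
\[
|v_{l+1}-\bM v_l|=o\big(|v_l|+\Lambda^{-0.45\,l}\big).
\]
Split $v=v^++v^-$ according to \eqref{hyp}. In suitable norms, $|\bM v^+|\ge\mu_+|v^+|$ and $|\bM v^-|\le\mu_-|v^-|$, where $\mu_+>1$ and $\Lambda^{-0.45}\le\mu_-<\Lambda^{-2/5}$. The numbers $p_l=|v_l^+|$ and $s_l=|v_l^-|+\Lambda^{-0.45\,l}$ satisfy
\[
p_{l+1}\ge\mu_+p_l-o(p_l+s_l),\qquad s_{l+1}\le\mu_-s_l+o(p_l+s_l).
\]
If $p_l>s_l$ for some large $l$, this inequality persists and $p_l$ grows geometrically, contradicting $v_l\to0$. Hence eventually $p_l\le s_l$, and so $s_l=O(\Lambda^{-2l/5})$. Thus $\tth_n=O(n^{-2/5})$.

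By \eqref{win} and \eqref{lin}, also $\sigma_n=O(n^{-2/5})$. Then \eqref{beta} gives $\beta_N=O(N^{-4/5})$. The error term in \eqref{cyc} is therefore $O(N^{-19/35})$.

\emph{Step 4: the noise cannot be cancelled.}
Choose $p\in\mathbb C^m\setminus\{0\}$ with $p^\top M=\mu p^\top$ and $|\mu|>1$. Let $p(t)$ solve $\dot p^\top=p^\top\Sigma^{-1}H$ with $p(\Lambda)=p$, so that $p(1)=\mu p$. On the whole probability space define
\[
z_l=(p,0)^\top v_l,\qquad Y_l=\sum_{k=N}^{\Lambda N-1}p\Big(\frac{k+1}N\Big)^{\!\top}\Sigma(k)^{-1}x_kw_{k+1}.
\]
The coefficients in $Y_l$ are deterministic and $O(1/N)$, and
\[
N\,\E|Y_l|^2\to\int_1^\Lambda|G(t)^{1/2}\Sigma(t)^{-1}p(t)|^2dt .
\]
This limit is positive. Otherwise $p(t)^\top\Sigma^{-1}H=0$ a.e., because the range of $H$ lies in that of $G$, and then $\mu=1$. After replacing $p$ by $ip$ if necessary, Lindeberg's theorem shows that $N^{1/2}\Re Y_l$ converges in law to a nondegenerate normal variable.

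On $\mathcal E$, Step 3 gives $z_{l+1}=\mu z_l-Y_l+O(N^{-19/35})$ and $z_l\to0$. Solving backwards, we find
\[
Y_l-Z_l=O(N^{-19/35}),\qquad\text{where}\quad Z_l=\mu z_l-\sum_{j\ge1}\mu^{-j}Y_{l+j}.
\]
The variable $Y_l$ is a function of $w_{N+1},\dots,w_{\Lambda N}$, and $Z_l$ is a function of the other noise variables. They are independent, so $\mathbb P(|Y_l-Z_l|\le N^{-0.52})\to0$. Since $19/35>0.52$, almost every point of $\mathcal E$ lies in all but finitely many of these events. Fatou's lemma gives $\mathbb P(\mathcal E)=0$. \qed

\section{Stationary inputs}

\subsection{Main result of Section 4}
The inputs of Section 3 change their spectrum on a logarithmic time scale. We now show that $\rho(C)>0$ is also insufficient in the stationary setting of \cite{L1}, although the true parameter is locally stable there.

\begin{theorem}\label{stat}
Assume {\rm(N2)}. There are a polynomial $C$ with $\rho(C)>0$ and a periodic input $x_n\in\R^4$, with $x_nx_n^\top$ averaging to $I$, that have the following property. For every $\beta$ there exist $\theta_0$, $R_0>0$ and $\delta_0>0$ such that ELS started from $\theta_0$ and $S_0=LR_0$ satisfies
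\[
\mathbb P\Big(\inf_n|\theta_n-\theta|\ge\delta_0\Big)\to1\qquad(L\to\infty).
\]
\end{theorem}

\begin{remark}
A uniform random time shift turns a periodic input into a stationary ergodic one. In our example $\rho(C)$ is small. We do not determine whether $1/2$ is the best constant when only stationary inputs are allowed.
\end{remark}

Subsection 4.2 defines the example and its associated differential equation in the sense of \cite{L2}. Subsection 4.3 finds an attracting torus, and Subsection 4.4 shows that the algorithm stays near it.

\subsection{The example and its differential equation}
Let $N>42$ be odd, let $q=N-1$, and put
\begin{equation}\label{fejer}
C_0(z)=1+2\sum_{k=1}^{N-1}\Big(1-\frac kN\Big)z^k=\frac{1+z}{1-z}-\frac{2z(1-z^N)}{N(1-z)^2}.
\end{equation}
On the unit circle $\Re C_0$ is the Fej\'er kernel. It vanishes only at $\zeta_j=e^{2\pi ij/N}$ with $0<j<N$, and there
\[
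C_0(\zeta_j)=i/\tau_j\ne0,\qquad \tau_j=\tan(\pi j/N).
\]
So $C_0$ has no zeros in the closed disc. For small $\eps>0$ we take
\[
C=(1-\eps)C_0+\eps .
\]
Then $\Re C\ge\eps$ on the closed disc, and hence $\rho(C)>0$.

Let $I_1=\{1,2\}$ and $I_2=\{3,21\}$. Take weights $\mu_j>0$ with $\sum_{j\in I_p}\mu_j=1$ for $p=1,2$; they will be fixed later. Identify $\R^4$ with $\mathbb C^2$ and define the input by
\[
a^\top x_{n-1}=\Re\sum_{p=1}^2a_p\sum_{j\in I_p}\sqrt{2\mu_j}\,\zeta_j^{-n},\qquad a\in\mathbb C^2 .
\]
It has period $N$, and $x_nx_n^\top$ averages to $I$.

Write an estimate as $\vartheta=(\beta-b,\hat C)$, with $b\in\mathbb C^2$ and $\hat C$ near $C_0$. The residual and regressor with frozen parameter $\vartheta$ are
\[
e_n=\hat C(z)^{-1}\big(b^\top x_{n-1}+C(z)w_n\big),\qquad \phi_n=(x_n,e_n,\dots,e_{n-q+1}).
\]
Let $f(\vartheta)$ and $\Gamma(\vartheta)$ be the time averages of $\E\,\phi_ne_{n+1}$ and $\E\,\phi_n\phi_n^\top$. The associated differential equation is
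\begin{equation}\label{ode}
R\dot\vartheta=f(\vartheta),\qquad \dot R=\Gamma(\vartheta)-R .
\end{equation}

Represent vectors in $\R^d$ as pairs $(a,\Delta)$, where $\Delta$ is a real polynomial of degree at most $q$ with $\Delta(0)=0$. Write $\Delta_j=\Delta(\zeta_j)$ and $\hat C_j=\hat C(\zeta_j)$, and let $\int$ denote the mean over the unit circle. As a linear form and a quadratic form,
\begin{align*}
f(a,\Delta)&=\sum_p\sum_{j\in I_p}\mu_j\Re\Big[\overline{\big(a_p+\Delta_jb_p/\hat C_j\big)}\;b_p/\hat C_j\Big]+\int|C/\hat C|^2\Re\Delta,\\
\Gamma(a,\Delta)&=\sum_p\sum_{j\in I_p}\mu_j\big|a_p+\Delta_jb_p/\hat C_j\big|^2+\int|C/\hat C|^2|\Delta|^2 .
\end{align*}
The input block of $R$ obeys $\dot R_{11}=I-R_{11}$. We first work on the invariant set $R_{11}=I$. If $b_1b_2\neq0$, we may write
\[
R(a,\Delta)=|a|^2+2\Re\sum_p\bar a_pb_p\,\ell_p(\Delta)+P(\Delta,\Delta),
\]
with complex-valued linear forms $\ell_p$ and a symmetric bilinear form $P$. Put $Z_p=|b_p|^2$. Then \eqref{ode} becomes
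\begin{align}
\dot b_p&=-\chi_pb_p,\qquad\text{where}\quad \chi_p=\sum_{j\in I_p}\frac{\mu_j}{\hat C_j}-\ell_p(\dot{\hat C}),\label{o1}\\
\dot\ell_p(\Delta)&=\sum_{j\in I_p}\frac{\mu_j\Delta_j}{\hat C_j}-(1-\chi_p)\,\ell_p(\Delta),\label{o2}\\
P(\dot{\hat C},\Delta)&=\int|C/\hat C|^2\Re\Delta+\sum_pZ_p\Re\Big[\sum_{j\in I_p}\frac{\mu_j\Delta_j}{|\hat C_j|^2}-\bar\chi_p\,\ell_p(\Delta)\Big],\label{o3}\\
\dot P(\Delta,\Delta)&=\int|C/\hat C|^2|\Delta|^2+\sum_pZ_p\sum_{j\in I_p}\mu_j\Big|\frac{\Delta_j}{\hat C_j}\Big|^2-P(\Delta,\Delta).\label{o4}
\end{align}
For small $Z$ and $P$ near $I$, equation \eqref{o3} can be solved for $\dot{\hat C}$. With $Y=(\hat C,\ell_1,\ell_2,P)$ we obtain a smooth closed system
\begin{equation}\label{red}
\dot Z_p=-2Z_p\Re\chi_p(Z,Y,\eps),\qquad \dot Y=\mathcal A(Z,Y,\eps).
\end{equation}

\subsection{An attracting torus}

\begin{proposition}\label{torus}
One can choose $N$ and the weights so that, for all small $\eps>0$, system \eqref{red} has an exponentially stable equilibrium with $Z_1,Z_2>0$. At this equilibrium $Z$, $\hat C-C_0$ and $P-I$ are $O(\eps)$, and $\ell_p=O(1)$.
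\end{proposition}

\begin{proof}
\emph{Step 1: the fast variables.}
Put $\nu_p=\sum_{I_p}\mu_j\tau_j$ and $s_p=\sum_{I_p}\mu_j\tau_j^2$. For $Z=0$ and $\eps=0$, the field $\mathcal A$ vanishes at
\[
\hat C=C_0,\qquad P=I,\qquad \ell_p(\Delta)=\frac{-i}{1+i\nu_p}\sum_{j\in I_p}\mu_j\tau_j\Delta_j,
\]
and there $\chi_p=-i\nu_p$. Let $[\,\cdot\,]_k$ denote the coefficient of $z^k$. For a small perturbation $D$ of $C$ with $D(0)=0$,
\[
\int|C/(C+D)|^2\Re z^k=-[D/C]_k+O(|D|^2),\qquad 1\le k\le q .
\]
Thus $\partial_Y\mathcal A$ is block triangular at this point, with eigenvalues $-1$ and $-1\pm i\nu_p$. By the implicit function theorem, $\mathcal A=0$ has a smooth local solution $Y(Z,\eps)$.

By \eqref{o3}, this solution has $\hat C=C+D+O(|Z|^2+\eps^2)$, where
\begin{equation}\label{D}
[D/C_0]_k=\sum_pZ_p\sum_{j\in I_p}\Re(g_j\bar\zeta_j^{\,k})\quad(1\le k\le q),\qquad
g_j=\mu_j\tau_j\Big(\tau_j-\frac{\nu_p}{1-i\nu_p}\Big).
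\end{equation}

\emph{Step 2: the slow equation.}
The truncation of $C_0(z)\sum_{k\ge1}\bar\zeta^kz^k$ to degree $q$ is
\[
\mathcal K(z,\zeta)=\frac{\bar\zeta z\,C_0(z)-(\bar\zeta z)^NC_0(\zeta)}{1-\bar\zeta z}\qquad(|\zeta|=1).
\]
So \eqref{D} gives
\[
D=\frac12\sum_pZ_p\sum_{j\in I_p}\big(g_j\mathcal K(\cdot,\zeta_j)+\bar g_j\mathcal K(\cdot,\bar\zeta_j)\big).
\]
At $N$th roots of unity other than $1$, formula \eqref{fejer} gives $1+C_0(z)=2/(1-z)$ and $zC_0'(z)=C_0(z)^2-1$. For two such roots it follows that
\[
\mathcal K(z,\zeta)=1-\tfrac12\big(1+C_0(z)\big)\big(1+C_0(\zeta)\big)
+\mathbf 1_{z=\zeta}\Big(NC_0(\zeta)+\tfrac12\big(1-C_0(\zeta)^2\big)\Big).
\]
Also $\sum_{I_p}g_j=s_p-\nu_p^2/(1-i\nu_p)$ and $\sum_{I_p}g_j(1+i/\tau_j)=s_p$. Hence, for $j\in I_p$,
\[
\Re D(\zeta_j)=\gamma_1Z_1+\gamma_2Z_2+\tfrac12\mu_jt_jZ_p,
\]
where
\[
\gamma_p=\frac{s_p}2-\frac{\nu_p^2}{1+\nu_p^2},\qquad
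t_j=\frac{N\nu_p^2}{1+\nu_p^2}+\frac{1+\tau_j^2}2\Big(1-\frac{\nu_p}{\tau_j(1+\nu_p^2)}\Big).
\]
To first order, $\Re(1/\hat C_j)=\tau_j^2(\eps+\Re D(\zeta_j))$. At $Y=Y(Z,\eps)$ we have $\dot{\hat C}=0$, and therefore
\begin{equation}\label{chi}
\Re\chi_p=s_p\big(\eps+\gamma_1Z_1+\gamma_2Z_2+\alpha_pZ_p\big)+O(|Z|^2+\eps^2),\qquad
\alpha_p=\frac1{2s_p}\sum_{j\in I_p}\mu_j^2\tau_j^2t_j .
\end{equation}

\emph{Step 3: choice of the weights.}
Let $I_p=\{j,k\}$ with $j<k$. As $N\to\infty$, uniformly in the weights, $\gamma_p\to0$ and
\[
\alpha_p\to\frac{\mu_j\mu_k(k-j)(k\mu_k-j\mu_j)}{4(j^2\mu_j+k^2\mu_k)} .
\]
The limit changes sign at $\mu_j=k/(j+k)$. By the intermediate value theorem, for large $N$ there are weights tending to these values such that
\[
\alpha_1=\gamma_1/2,\qquad \alpha_2=-\gamma_2/2 .
\]
For these weights,
\[
(N/\pi)^2s_p\to jk,\qquad (N/\pi)^2\gamma_p\to jk\Big(\frac12-\frac{4jk}{(j+k)^2}\Big).
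\]
The limits are $2$ and $-7/9$ for $p=1$, and $63$ and $63/16$ for $p=2$. Fix $N$ so large that $\gamma_1<0<\gamma_2$ and $s_2>3s_1$. Both $\alpha_p$ are then negative.

\emph{Step 4: stability.}
Substitute $Z_p=\eps u_p/|\alpha_p|$. By \eqref{chi}, up to smooth terms of order $\eps$,
\[
\eps^{-1}\Re\chi_1=s_1(1-3u_1+2u_2),\qquad \eps^{-1}\Re\chi_2=s_2(1-2u_1+u_2).
\]
The right sides have the nondegenerate zero $u=(1,1)$. So \eqref{red} has an equilibrium with $u=(1,1)+O(\eps)$. In the coordinates $|\alpha_p|Z_p$ and $Y-Y(Z,\eps)$, its Jacobian is
\[
\begin{pmatrix}\eps J+O(\eps^2)&O(\eps)\\O(\eps)&\partial_Y\mathcal A+O(\eps)\end{pmatrix},
\qquad J=-2\begin{pmatrix}-3s_1&2s_1\\-2s_2&s_2\end{pmatrix}.
\]
Here $\det J=4s_1s_2>0$ and $\operatorname{tr}J=-2(s_2-3s_1)<0$. Add quadratic Lyapunov functions for $J$ and $\partial_Y\mathcal A$. Along the linearized flow, the derivative of the sum at $(v,v')$ is at most
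$-c\eps|v|^2+K\eps|v||v'|-c|v'|^2$ for some $c>0$. This is negative definite for small $\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{stat}}
The equilibrium of Proposition \ref{torus}, together with the two arguments of $b_1$ and $b_2$, gives an invariant torus $\mathcal T$ of \eqref{ode}. It is exponentially stable within $\{R_{11}=I\}$. Since $R_{11}-I$ decays like $e^{-t}$, it is also exponentially stable in the whole space. For small $\eps$ it has a compact neighbourhood $\mathcal U$ on which
\begin{equation}\label{nbhd}
R\ge\tfrac12I,\qquad |b|\ge\delta_0>0,\qquad \|\hat C-C_0\|_{\ell^1}\|1/C_0\|_{\ell^1}\le\tfrac12 .
\end{equation}
Choose $\delta,T>0$ so that every solution starting within $\delta$ of $\mathcal T$ stays at distance at least $\delta$ from the complement of $\mathcal U$, and lies within $\delta/2$ of $\mathcal T$ at all times $t\ge T$. The rest is a standard tracking argument (compare \cite{L2,Be}), which we give pathwise.

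Take $(\theta_0,R_0)\in\mathcal T$ and put $R_n=S_n/(L+n)$. Then
\[
\theta_{n+1}=\theta_n+\frac{R_n^{-1}\varphi_n\hat w_{n+1}}{L+n},\qquad
R_{n+1}=R_n+\frac{\varphi_n\varphi_n^\top-R_n}{L+n+1}.
\]
Fix a noise path for which Lemma \ref{lln} holds. The following estimates are valid up to the first exit of $(\theta_n,R_n)$ from $\mathcal U$, with constants independent of $L$.

Write $\theta_n=(\beta-b^{(n)},\hat C^{(n)})$. The residuals satisfy
\[
\hat C^{(n)}(z)\hat w_n=b^{(n)\top}x_{n-1}+C(z)w_n .
\]
The last inequality in \eqref{nbhd} gives $\max_{k\le n}|\hat w_k|\le K(1+\max_{k\le n}|w_k|)$. By \eqref{els}, the increments of $(\theta_n,R_n)$ are thus $O((L+n)^{-1+})$, including a possible exit step.

Consider a window that starts at $n_0$ and has length at most $\bar n^{1/2}$, where $\bar n=L+n_0$. Let $e$ be the residual with frozen parameter $\theta_{n_0}$. On this window, $\hat C^{(n_0)}(z)(\hat w_n-e_n)=O(\bar n^{-1/2+})$. The coefficients of $1/\hat C$ decay exponentially, uniformly on $\mathcal U$. Hence, for some $\varrho<1$,
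\[
|\hat w_n-e_n|=O(\bar n^{0+})\big(\bar n^{-1/2}+\varrho^{\,n-n_0}\big).
\]
Now apply Lemma \ref{lln}, which is uniform in the filter. The sums of $\varphi_n\hat w_{n+1}$ and $\varphi_n\varphi_n^\top$ over the window equal its length times $f(\theta_{n_0})$ and $\Gamma(\theta_{n_0})$ respectively, up to $O(\bar n^{1/4+})$.

Across a window of length $\lfloor\bar n^{1/2}\rfloor$, the algorithm therefore makes an Euler step for \eqref{ode} in the time $t=\log(L+n)$. The step size is of order $\bar n^{-1/2}$ and the error is $O(\bar n^{-3/4+})$. By Gronwall's lemma, on any time interval of length $T+1$ the iterates stay within $O(L^{-1/4+})$ of the solution of \eqref{ode} with the same starting point, as long as both remain in $\mathcal U$.

For large $L$ this error is less than $\delta/2$. Starting within $\delta$ of $\mathcal T$, the iterates then remain in $\mathcal U$ and are again within $\delta$ of $\mathcal T$ after a time between $T$ and $T+1$. By induction they never leave $\mathcal U$. So, almost surely, $\inf_n|\theta_n-\theta|\ge\delta_0$ for all sufficiently large $L$. This proves the theorem. \qed

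\appendix
\section{A law of large numbers on windows}

\begin{lemma}\label{lln}
Assume {\rm(N2)}, let $x_n$ be bounded and deterministic, and put $v_n=(x_n,w_n)$. Almost surely, for every $\epsilon>0$ there is $K<\infty$ such that $|w_n|\le Kn^\epsilon$ and
\[
\Big|\sum_{k=n}^{n'-1}\big(v_{k-i}v_{k-j}^\top-\E\,v_{k-i}v_{k-j}^\top\big)\Big|\le K(n')^\epsilon(n'-n)^{1/2}
\]
for all $0\le n<n'$ and $i,j\ge-1$. Consequently the same bound holds simultaneously for all products of two causal linear filters of $(v_{k+1})$, with $K$ multiplied by the $\ell^1$ norms of the filters.
\end{lemma}

\begin{proof}
For fixed $i$ and $j$, each entry of the summand is a martingale difference sequence for a shifted filtration, with uniformly bounded moments of every order. By Burkholder's inequality, the $p$th moment of the sum is at most $K_p(n'-n)^{p/2}$ for $p\geq2$. So the sum exceeds $(n')^\epsilon(n'-n)^{1/2}$ with probability at most $K_p(n')^{-p\epsilon}$. For given $n'$, only $O((n')^3)$ triples $(n,i,j)$ give a nonzero sum. Take $p\epsilon>4$ and apply the Borel--Cantelli lemma. The bound on $w_n$ is proved in the same way, and the assertion about filters follows by linearity.
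\end{proof}

\begin{thebibliography}{99}
\bibitem{Be} M. Bena\"im, Dynamics of stochastic approximation algorithms, \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709, Springer, 1999, 1--68.
\bibitem{BD} O. Brandi\`ere and M. Duflo, Les algorithmes stochastiques contournent-ils les pi\`eges?, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 32 (1996), 395--427.
\bibitem{CG} H.-F. Chen and L. Guo, Convergence rate of least-squares identification and adaptive control for stochastic systems, \emph{Internat. J. Control} 44 (1986), 1459--1476.
\bibitem{CGb} H.-F. Chen and L. Guo, \emph{Identification and Stochastic Adaptive Control}, Birkh\"auser, 1991.
\bibitem{GC} L. Guo and H.-F. Chen, The \AA str\"om--Wittenmark self-tuning regulator revisited and ELS-based adaptive trackers, \emph{IEEE Trans. Automat. Control} 36 (1991), 802--812.
\bibitem{GH} L. Guo and D. Huang, Least-squares identification for ARMAX models without the positive real condition, \emph{IEEE Trans. Automat. Control} 34 (1989), 1094--1098.
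\bibitem{LW} T. L. Lai and C. Z. Wei, Extended least squares and their applications to adaptive control and prediction in linear systems, \emph{IEEE Trans. Automat. Control} 31 (1986), 898--906.
\bibitem{LLMK} I. D. Landau, R. Lozano, M. M'Saad and A. Karimi, \emph{Adaptive Control: Algorithms, Analysis and Applications}, arXiv:2406.07073.
\bibitem{L1} L. Ljung, On positive real transfer functions and the convergence of some recursive schemes, \emph{IEEE Trans. Automat. Control} 22 (1977), 539--551.
\bibitem{L2} L. Ljung, Analysis of recursive stochastic algorithms, \emph{IEEE Trans. Automat. Control} 22 (1977), 551--575.
\bibitem{LS} L. Ljung and T. S\"oderstr\"om, \emph{Theory and Practice of Recursive Identification}, MIT Press, 1983.
\bibitem{LSG} L. Ljung, T. S\"oderstr\"om and I. Gustavsson, Counterexamples to general convergence of a commonly used recursive identification method, \emph{IEEE Trans. Automat. Control} 20 (1975), 643--652.
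\bibitem{PWZZ} T. Pan, W. Wang, J. Zhai and T. Zhang, Stochastic Stefan problem on moving hypersurfaces: an approach by a new framework of nonhomogeneous monotonicity, arXiv preprint, 2025.
\bibitem{Pe} R. Pemantle, Nonconvergence to unstable points in urn models and stochastic approximations, \emph{Ann. Probab.} 18 (1990), 698--712.
\bibitem{So} V. Solo, The convergence of AML, \emph{IEEE Trans. Automat. Control} 24 (1979), 958--962.
\end{thebibliography}

\end{document}
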